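\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\1{{\bf 1}}
\def\wt{{\rm wt}\,}
\def\Res{{\rm Res}}
\def\pf{\noindent{\bf Proof. }}
\def\qed{$\;\;\;\Box$\medskip}
\begin{document}

\begin{center}
{\Large\bf An exact criterion for extending a vertex operator algebra by a simple current}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract} Let $V$ be a simple self-dual vertex operator algebra of CFT type, and let $M$ be a simple current with weights in $\frac12\Z$ and $M\times M\simeq V$. We prove that $V\oplus M$ is a vertex operator (super)algebra if and only if $M$ satisfies a cofiniteness condition which is strictly weaker than $C_1$-cofiniteness. No finiteness condition on $V$ and no tensor category is assumed. We then construct a simple current with positive integral weights for which the extension does not exist. The construction starts from a vertex operator algebra which has one irreducible module and is not $C_2$-cofinite. Finally we show that such an algebra cannot be both rational and strongly finitely generated. This proves Zhu's $C_2$-cofiniteness conjecture for strongly finitely generated holomorphic vertex operator algebras.

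\section{Introduction}

In Section 3 of [Li1], Li asked whether the sum $V\oplus M$ of a vertex operator algebra and a simple current with integral weights always carries a vertex operator algebra structure. His main theorem treats a simple current of order two obtained by twisting $V$ with the operator $\Delta(h,z)$ of a weight-one vector $h$. In that case $V\oplus M$ is a vertex operator algebra or superalgebra, and it is rational when $V$ is. Groups of such currents were treated in [DLM1].

For other simple currents, the known results rest on finiteness assumptions. Extensions of rational $C_2$-cofinite algebras were studied in [Y], [C] and [CMSY]. Creutzig, Kanade and Linshaw [CKL] constructed $V\oplus M$ whenever $M$ is a simple current of order two, with weights in $\frac12\Z$, in a vertex tensor category of modules. Huang [H3] showed that the $C_1$-cofinite modules form such a category. To our knowledge these are the most general sufficient conditions available, and no necessary and sufficient condition was known.

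In this paper we give one, for $V$ simple, self-dual and of CFT type. Call a module {\em $\theta$-cofinite} if it is spanned, up to a finite-dimensional space, by the images of those modes of the fields $Y(a,z)$ which raise weights by at least $\theta\,\wt a$. The case $\theta=1$ is $C_1$-cofiniteness. Our main result, Theorem \ref{main}, says that {\em $V\oplus M$ is a vertex operator (super)algebra if and only if $M$ is $\theta$-cofinite for some $\theta>\frac12$}, and that $M$ is then $\theta$-cofinite for all $\theta<1$. The condition holds for some simple currents which are not $C_1$-cofinite.

One would like the condition to be automatic. It is not. In Section 3 we construct an algebra $V$ with four irreducible modules, one of which is a simple current with positive integral weights that gives neither an algebra nor a superalgebra. So Li's question has a negative answer even when the sign is left free.

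This example is built from an algebra $H$ which has a single irreducible module and is not $C_2$-cofinite. To obtain a rational example in the same way one would need $H$ to be holomorphic. Zhu's conjecture [Z], that rationality implies $C_2$-cofiniteness, predicts that this is impossible. The conjecture is open; see [SY], where it is proved for algebras generated in weight one and for algebras strongly generated in weight two. In Section 4 we prove it for every strongly finitely generated holomorphic vertex operator algebra of CFT type. We do not settle whether every simple current of every rational algebra satisfies our criterion.

Several of our tools are borrowed. The reduction of four-point functions refines the one in [H1], and the partial translations in Proposition \ref{nec} are those of Riesen [R]. Permutation-twisted sectors were used to detect finiteness of conformal nets in [LX]. The generating vector in the proof of Theorem \ref{hol} is of the kind introduced for the Virasoro algebra in [G].

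\section{Extension by a simple current}

We follow the terminology of [FHL] and [Li1]. In particular, a {\em module} is graded by finite-dimensional eigenspaces of $L(0)$ and is truncated from below, and $V$ is {\em rational} if its lower truncated $\Z$-graded weak modules are completely reducible. A {\em tensor product} $M^1\times M^2$ is a module with an intertwining operator through which every intertwining operator of type $\binom{W}{M^1\,M^2}$ factors uniquely. An irreducible module $M$ is a {\em simple current} if $W\mapsto M\times W$ permutes the classes of irreducible modules.

{\bf Throughout the paper $V$ is simple, self-dual and of CFT type}, the last meaning that $V=\C\1\oplus V_1\oplus V_2\oplus\cdots$. Then $L(1)V_1=0$, and $V$ has a nondegenerate symmetric invariant form with $(\1,\1)=1$ [Li2]. For $a\in V_d$ the mode $a_n$ has weight $d-n-1$. Its adjoint, acting on a contragredient module, has weight $n+1-d$ and is given by
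\begin{equation}\label{adj}
a_n^*=(-1)^d\sum_{j\ge0}\frac1{j!}(L(1)^ja)_{2d-2-j-n}.
\end{equation}

\begin{de}
{\rm For a module $M$ and $0<\theta\le1$, let $C^\theta(M)$ be the span of the vectors $a_nu$ with $u\in M$, $a\in V_d$, $d\ge1$ and $d-n-1\ge\theta d$. We call $M$ {\em $\theta$-cofinite} if $\dim M/C^\theta(M)<\infty$.}
\end{de}

By (\ref{adj}), the space $C^\theta(M')$ can equally be defined with the adjoint modes of weight at least $\theta d$.

In the rest of this section $M$ is an irreducible module with weights in $\frac12\Z$, and $(V,I)$ is a tensor product for $(M,M)$. Then $M'\simeq M$, and $I(\cdot,z)$ involves only integral powers of $z$. An {\em extension} on $V\oplus M$ is a $\Z_2$-graded structure of vertex algebra, or of vertex superalgebra with odd part $M$, which extends the action of $V$ and has nonzero product $M\times M\to V$. After rescaling $M$, its operators must be
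\begin{equation}\label{ops}
Y(u,z)a=e^{zL(-1)}Y_M(a,-z)u,\qquad Y(u,z)v=I(u,z)v
\end{equation}
for $a\in V$ and $u,v\in M$. As in [CKL], parity is not tied to the weights.

For $a\in V$ and $g\in\C[t,t^{-1},(t-1)^{-1}]$, define an operator on $M\otimes M$ by
\[
a[g]=\Res_{t=0}\,g(t)Y(a,t)\otimes1+1\otimes\Res_{t=1}\,g(t)Y(a,t-1).
\]
Let $E$ be the quotient of $M\otimes M$ by the images of all $a[g]$ with $a\in V_d$ and $\deg g\le d-2$. Here $\deg g$ is the order of the pole at infinity.

\begin{lem}\label{two}
If $M$ is $\theta$-cofinite for some $\theta>\frac12$, then $\dim E\le1$.
\end{lem}

\pf Choose $n_0$ with $M_n\subset C^\theta(M)$ for $n>n_0$. Let $a\in V_d$ with $d\ge1$, let $w\ge\theta d$, and put $g=t^{d-1-w}(t-1)^{d-w}$. Then $a[g](u\otimes v)$ equals $\pm a_{d-1-w}u\otimes v$ plus terms of smaller total weight. There is a similar operator with the two points exchanged. A functional which kills the images of all these {\em reducing operators} is determined by its restriction to $M_{\le n_0}\otimes M_{\le n_0}$. For $k\ge0$ we have
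\begin{equation}\label{deg}
\deg g=2d-1-2w\le d-2-k\quad\mbox{whenever }(2\theta-1)d>k.
\end{equation}
Taking $k=0$ shows that $\dim E<\infty$.

Let ${\cal D}$ be the space of $\phi\in(M\otimes M)^*$ such that, for each $a$, $\phi\circ a[g]=0$ when $\deg g$ is sufficiently negative. This is the $P(1)$-compatibility condition of [HL]. By Sections 12 and 13 of [HL], ${\cal D}$ is a weak module with $a_n^*\phi=\phi\circ a[t^n]$. Moreover, for a module $W$, the intertwining operators of type $\binom{W}{M\,M}$ correspond bijectively, by evaluation at $z=1$, to the homomorphisms $W'\to{\cal D}$. So $I$ embeds $V'\simeq V$ in ${\cal D}$, and by the universal property {\em every module contained in ${\cal D}$ lies in this copy of $V$}.

Now $E^*$ is the space of vectors in ${\cal D}$ killed by all modes of negative weight. It generates a weak module $X=\sum_{k\ge0}X(k)$, where $X(k)$ is obtained from $E^*$ by the modes of weight $k$. We show by induction that $\dim X(k)<\infty$. The adjoint modes of weights $-1,\dots,-k$ of a basis of $V_{\le k/(2\theta-1)}$ map $X(k)$ to a finite sum of spaces $X(j)$ with $j<k$. A vector in the kernel kills $a[g]$ for $\deg g\le d-2$ if $d\le k/(2\theta-1)$, and for $\deg g\le d-2-k$ in any case. By (\ref{deg}) it kills all reducing operators, so the kernel is finite-dimensional.

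It follows that each $L(0)$-eigenvector in $X$ generates a module, and hence lies in $V$. In particular the eigenvectors in $E^*$ are multiples of $\1$. If $\dim E>1$, there is thus $\phi\in E^*$ with $L(0)\phi=\1$. Then $L(-1)\phi$ is an eigenvector of weight one, so it lies in $V_1$. This gives $2\cdot\1=L(1)L(-1)\phi=0$, which is absurd.\qed

Next we consider four points. Let $R=\C[z_1,z_2,z_3,(z_i-z_j)^{-1}\ (i<j)]$, and write $u=u_0\otimes u_1\otimes u_2\otimes u_3$ for a tensor in $M'\otimes M^{\otimes3}$. Let ${\cal C}$ be the quotient of $R\otimes M'\otimes M^{\otimes3}$ by the $R$-span of the elements
\begin{equation}\label{ward}
\sum_{i=1}^3\Res_{t=z_i}f(t)Y(a,t-z_i)_{(i)}u-\sum_nf_n(a_n^*)_{(0)}u.
\end{equation}
Here $f=\prod_i(t-z_i)^{n_i}$, its expansion at infinity is $\sum_nf_nt^n$, and the subscript $(i)$ names the factor acted on.

\begin{lem}\label{four}
If $M$ is $\theta$-cofinite for some $\theta>\frac12$, then ${\cal C}$ is a finitely generated $R$-module of rank at most one.
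\end{lem}

\pf Let $a\in V_d$. The leading modes in (\ref{ward}) have weights $w_i=d-1-n_i$ for $i=1,2,3$, and $w_0=n_1+n_2+n_3+1-d$. Every quadruple of integers with sum $2d-2$ occurs in this way.

Put $s=z_2-z_1$ and $R_0=\C[z_1,z_2,z_3,(z_1-z_3)^{-1},(z_2-z_3)^{-1}]$. Let ${\cal C}_0$ be the $R_0$-span of the normalized classes $[u]=s^{\wt u_1+\wt u_2}u$. Expanding $f$ turns (\ref{ward}) into
\begin{equation}\label{AB}
s^\nu A+B=0,\qquad \nu=d-1-w_1-w_2.
\end{equation}
Here $A$ collects the terms at the points $1,2$, and $B$ those at the points $0,3$. Both are $R_0$-combinations of normalized classes, and the four leading coefficients are units of $R_0$.

Suppose that one factor of a tensor is obtained by a mode, or adjoint mode, of weight $w\ge\theta d>d/2$. Assign the weight $w$ to that point, the weight $w-1$ to its partner in $\{1,2\}$ or $\{0,3\}$, and the weights $w-1$ and $2d-3w$ to the other two points. The last three weights are less than $w$. Also $\nu=d-2w<0$ if the point is $1$ or $2$, and $\nu=2w-d>0$ otherwise. So (\ref{AB}) expresses the class as an $R_0$-combination of classes of smaller total weight. Hence ${\cal C}_0$ is finitely generated over $R_0$, and ${\cal C}={\cal C}_0[s^{-1}]$ is finitely generated over $R$.

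Consider the fibre of ${\cal C}_0$ at $(z_1,z_2,z_3)=(0,0,1)$. The relations with $\nu<0$ become $A=0$. These are the defining relations of $E$ on $u_1\otimes u_2$. The relations with $\nu>0$ become $B=0$. These are the relations at the points $1$ and $\infty$ for the functions $f$ vanishing at $0$ to order at least $d$. The M\"obius transformation $t\mapsto1/t$ and the isomorphism $M'\simeq M$ carry them to the defining relations of $E$, by the conjugation formulas of [FHL]. So the fibre is a quotient of $E\otimes E$. Lemma \ref{two} and Nakayama's lemma give the bound on the rank.\qed

\begin{prop}\label{suff}
If $M$ is $\theta$-cofinite for some $\theta>\frac12$, then (\ref{ops}) defines an extension on $V\oplus M$.
\end{prop}

\pf The operators $\nabla_i=\partial/\partial z_i+L(-1)_{(i)}$ preserve the relations (\ref{ward}), so they give a flat connection on ${\cal C}$. Therefore ${\cal C}$ is projective, and it is free of rank at most one because $R$ is factorial. Define
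\[
\Phi(u)=\langle u_0,Y_M(I(u_2,s)u_1,z_1)e^{z_3L(-1)}u_3\rangle ,
\]
reading each coefficient of $s$ as a rational function. By the Jacobi identity and the derivative property, $\Phi$ is an $R$-linear map ${\cal C}\to\C(z_1,z_3)((s))$ which carries $\nabla$ to the differential. It is nonzero since $\1$ lies in the image of $I$. Thus ${\cal C}=Re$, and $\nabla e=\eta e$ with $\eta=d\log\Phi(e)$.

This formula shows that $\eta-m\,ds/s$ is regular along $s=0$ for some integer $m$. The group $S_3$ acts on ${\cal C}$ by permuting the pairs $(z_i,u_i)$, compatibly with $\nabla$, so the same holds along the other two diagonals. After multiplying $e$ by a unit of $R$, we have $\eta=dp$ for a polynomial $p$. Relation (\ref{ward}) for $a=\omega$ and $f=t$ shows that $\sum z_i\nabla_i$ is diagonalizable on ${\cal C}$, and this forces $p$ to be constant. So $e$ spans the flat elements, and we may take $\Phi(e)=1$. All transpositions act on $e$ by the same sign $\epsilon$.

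Write the class of $u$ as $\Psi(u)e$. Then $\Psi(u)\in R$ has the expansion $\Phi(u)$, and it is multiplied by $\epsilon$ under each transposition. Its pole along $z_i=z_j$ has order at most $\wt u_i+\wt u_j$. At $z_1=0$ it expands to $\langle u_0,Y(u_3,z_3)Y(u_2,z_2)u_1\rangle$. Hence the transposition $(23)$ gives
\begin{equation}\label{loc}
(z_2-z_3)^N\big(Y(u_3,z_3)Y(u_2,z_2)-\epsilon Y(u_2,z_2)Y(u_3,z_3)\big)=0
\end{equation}
on $M$, with $N$ depending only on $u_2$ and $u_3$.

The transposition $(12)$ gives $I(u_2,s)u_1=\epsilon e^{sL(-1)}I(u_1,-s)u_2$, which yields (\ref{loc}) on $\1$. The fields $Y(u_i,z)$ are intertwining operators, so they are local with respect to the fields of $V$. Applying $Y(a,x)$ and then setting $x=0$ extends (\ref{loc}) from $\1$ to every $a\in V$. Thus all fields on $V\oplus M$ are mutually (super)local. The vacuum and translation axioms are clear, so $V\oplus M$ is a vertex (super)algebra [K].\qed

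\begin{prop}\label{nec}
If there is an extension on $V\oplus M$, then $M$ is $\theta$-cofinite for every $\theta<1$.
\end{prop}

\pf Since $V$ is simple, there is a finite sum
\begin{equation}\label{unit}
\1=\sum_iu^i_{n_i}v^i
\end{equation}
with homogeneous $u^i,v^i\in M$. Let $w\in M_n$ and expand $w=\1_{-1}w$ by the iterate formula. The result is a combination of vectors $x_kb$, where $x$ is one of the $u^i,v^i$ and $b\in V_d$ with $d\le n+c$, for a constant $c$. By skew-symmetry, $x_kb\equiv\pm b_kx$ modulo $L(-1)M$. The mode $b_k$ has weight $n-\wt x$, which exceeds $\theta(n+c)$ for large $n$. Therefore
\[
M_n\subset C^\theta(M)+L(-1)M\quad\mbox{for large }n.
\]
The space $C^\theta(M)$ is stable under $L(-1)$, so $M/C^\theta(M)$ is finitely generated over $\C[L(-1)]$. It remains to show that $L(-1)$ is locally nilpotent on $M/C^1(M)$.

Let $\pi:M\to M/C^1(M)$ be the projection and let $u,v,w\in M$. For large $N$,
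\[
P=\pi\Big(\prod_{i<j}(z_i-z_j)^NY(u,z_1)Y(v,z_2)Y(w,z_3)\1\Big)
\]
is a power series. With $x=z_1-z_2$, associativity gives
\[
P=x^N(z_2+x-z_3)^N(z_2-z_3)^N\,\pi\big(Y(Y(u,x)v,z_2)e^{z_3L(-1)}w\big).
\]
For $b\in V$ the series $\pi Y(b,z_2)$ has no positive powers of $z_2$. Hence $(\partial_1+\partial_2)^{2N+1}P=0$. By locality the same holds for $\partial_1+\partial_3$ and $\partial_2+\partial_3$. These three operators span all the $\partial_i$, so $P$ is a polynomial.

Comparing powers of $x$, we see that each $\pi(Y(u_nv,z_2)e^{z_3L(-1)}w)$ becomes a polynomial after multiplication by a power of $z_2-z_3$. By (\ref{unit}) the same is true of $\pi(e^{z_3L(-1)}w)$. This series does not involve $z_2$, so it is itself a polynomial.\qed

We can now state the main theorem.

\begin{thm}\label{main}
Let $V$ be a simple self-dual vertex operator algebra of CFT type. Let $M$ be an irreducible module with weights in $\frac12\Z$ and $M\times M\simeq V$. The following are equivalent.

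(a) There is an extension on $V\oplus M$, as a vertex operator algebra or superalgebra.

(b) $M$ is $\theta$-cofinite for every $\theta<1$.

(c) $M$ is $\theta$-cofinite for some $\theta>\frac12$.

\noindent The extension is unique up to isomorphism. It is rational if $V$ is rational and $M$ is a simple current.
\end{thm}

\pf The equivalence follows from Propositions \ref{suff} and \ref{nec}, and the uniqueness from (\ref{ops}).

For rationality we argue as in [Li1]. A lower truncated graded weak module for $V\oplus M$ is a sum of irreducible $V$-modules $W$. The span $M\cdot W$ is nonzero by (\ref{unit}), and it is irreducible since $M$ is a simple current. The submodule generated by $W$ is a quotient of the $\Z_2$-graded module $W\oplus M\cdot W$. If the latter has a proper nonzero submodule $X$, then $X$ is $V$-irreducible and differs from both summands. The whole module is then the direct sum of $X$ and its image under the grading involution. In either case it is completely reducible.\qed

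\begin{rem}
{\rm The value $\theta=1$ cannot be included in (b). Let $A$ be the algebra $W_{1+\infty}$ at a nonintegral central charge. It is simple and is freely generated by one field in each positive weight [FKRW]. Charge conjugation $g$ acts by $-1$ on the generators of odd weight.

Let $(\alpha,\alpha)=2$, and let $\sigma$ act on $U=A\otimes V_{\Z\alpha}$ as $g\otimes e^{\pi i\alpha(0)/2}$. Let $V$ and $M$ be the eigenspaces for $1$ and $-1$. Then $M$ is the twist of $V$ by $\Delta(\alpha,z)$, so $M\times M\simeq V$ by [Li1], and $U$ is an extension. But $C^1(M)$ lies in the span of the products $x_{-1}y$ with $x,y\in U_{>0}$. The odd generators of $A$ are linearly independent modulo this span, so $M$ is not $C_1$-cofinite.}
\end{rem}

\section{A simple current which gives no extension}

Let $\Lambda$ be the $E_8$ lattice and let $L(-\frac32,0)$ be the simple affine vertex operator algebra of $sl_3$ at level $-\frac32$. Put
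\[
H=L(-\tfrac32,0)\otimes V_\Lambda .
\]
This algebra has rank $0$, and it is its own only irreducible module [P]. It is not $C_2$-cofinite, because the level is not a positive integer [DM2]. Since the algebra $H/C_2(H)$ is generated in weight one, it is nonzero in every weight.

Choose $h\in\Lambda$ of norm $4$. Let $\Lambda_0\simeq D_8$ be the sublattice on which $(h,\cdot)$ is even, and let $\alpha$ be a root outside $\Lambda_0$. Set
\[
U=H\otimes H\otimes V_\Lambda,\qquad\sigma=(12)\otimes e^{\pi ih(0)},\qquad V=U^\sigma .
\]
Then $V$ is simple [DM1], self-dual and of CFT type. Write $\tilde W$ for the twist of a $V$-module $W$ by $\Delta(\alpha,z)$. The $(-1)$-eigenspace of $\sigma$ is isomorphic to $\tilde V$, so $U$ is the extension $V\oplus\tilde V$ constructed in [Li1].

We use two further results of that paper. First, twisting commutes with tensor products, and $W\times\tilde V\simeq\tilde W$ (Proposition 2.9 and Corollary 2.10). Second, if $W$ is irreducible and $\alpha(0)$ has eigenvalues in $\frac12\Z$ on $W$, then $W\oplus\tilde W$ is a $U$-module or a $\sigma$-twisted $U$-module (Theorem 3.13).

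By [BDM], the $(12)$-twisted $H\otimes H$-modules correspond to the $H$-modules. The only irreducible one is therefore a module $T$ on the space $H$, in which $H_n$ has weight $n/2$. So the only irreducible $\sigma$-twisted $U$-module is
\[
N=T\otimes V_{\Lambda+h/2}.
\]
Its weights lie in $\frac12\Z$, and the lowest is $\frac12$. Let $M$ be the sum of its weight spaces of integral weight.

\begin{lem}
The irreducible $V$-modules are $V$, $\tilde V$, $M$ and $\tilde M$. They are pairwise inequivalent and self-dual.
\end{lem}

\pf The modes of $\tilde V$ on $N$ have weights in $\frac12+\Z$. Hence $M$ and its complement in $N$ are irreducible $V$-modules, and the complement is $M\times\tilde V\simeq\tilde M$.

Any irreducible $V$-module $W$ is a direct sum of irreducible $V_{\Lambda_0}$-modules [DLM2]. Thus $\alpha(0)$ has eigenvalues in $\frac12\Z$ on $W$. Twisting permutes the four irreducible $V_{\Lambda_0}$-modules, so $\tilde W$ is again a module. By the theorem quoted above, $W$ is a composition factor of $U$ or of $N$.

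The eigenvalues of $\alpha(0)$ lie in $\Z$ on $U$ and in $\frac12+\Z$ on $N$. Together with the lowest weights this distinguishes the four modules, and both invariants are preserved by taking contragredients.\qed

\begin{lem}
$M\times M\simeq V$, and $M$ is a simple current.
\end{lem}

\pf By the symmetries of fusion rules [FHL], the spaces of intertwining operators of types $\binom{V}{M\,M}$ and $\binom{\tilde V}{M\,M}$ are isomorphic to ${\rm Hom}_V(M,M)=\C$ and ${\rm Hom}_V(\tilde M,M)=0$, respectively.

Let $X\ne0$ be the image of an intertwining operator of type $\binom{W}{M\,M}$, for any module $W$. The eigenvalues of $\alpha(0)$ on $X$ are integers, so every irreducible subquotient of $X$ is $V$ or $\tilde V$. Each of these contributes to $X_0\oplus X_1$, so $X$ has finite length. By the first paragraph, $X$ maps onto $V$.

The weight-one space $V_1$ contains the semisimple Lie algebra ${\mathfrak s}=H_1\oplus so_{16}$, with $H_1$ embedded diagonally. There are no ${\mathfrak s}$-invariants in $U_1$, hence none in $X_1$, while ${\mathfrak s}$ acts trivially on $X_0$. Therefore $L(-1)X_0=0$. A lift of $\1$ to $X_0$ is then a vacuum-like vector, and it splits the map $X\to V$ [Li2]. A nonzero complement would also map onto $V$, giving a second independent intertwining operator of type $\binom{V}{M\,M}$. So $X\simeq V$, and the universal property follows.

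Twisting gives $M\times\tilde M\simeq\tilde V$. Since also $M\times V\simeq M$ and $M\times\tilde V\simeq\tilde M$, the module $M$ is a simple current.\qed

We recall from [Li3] that every vertex algebra has a decreasing filtration $F^p$, $p\in\Z$. Here $F^p$ is the whole algebra for $p\le0$, $F^1$ is the subspace $C_2$, and
\begin{equation}\label{filt}
x_nF^p\subset F^{p-n-1}\ \mbox{ for all }n,\qquad x_nF^p\subset F^{p-n}\ \mbox{ for }n\ge0.
\end{equation}

\begin{thm}\label{counter}
The module $M$ is a simple current with positive integral weights and $M\times M\simeq V$. There is no vertex algebra or superalgebra structure on $V\oplus M$ which extends the action of $V$ and has nonzero product on $M\times M$.
\end{thm}

\pf There are no nonzero intertwining operators of type $\binom{M}{M\,M}$, so such a structure would be an extension. By Theorem \ref{main} it suffices to show that $M$ is not $\theta$-cofinite for any $\theta>\frac12$.

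By the construction in [BDM], the modes of $a\otimes\1$ and $\1\otimes a$ on $T=H$ are combinations of modes of vectors of $H$ of weight at most $\wt a$. Consider a mode of weight $w$ of a vector in $(H\otimes H)_d$. By associativity, it acts on a given vector as a finite combination of products $a_kb_l$ which raise the weight in $H$ by $2w$ and satisfy $\wt a+\wt b\le d$. By (\ref{filt}), such a product raises the filtration degree by at least
\[
-k-l-2=2w-\wt a-\wt b\ge2w-d.
\]
So if $w>d/2$, the image of the mode lies in $C_2(H)$.

Now project $N$ onto $H/C_2(H)\otimes(V_{\Lambda+h/2})_{1/2}$. Only modes of nonpositive weight on the lattice factor survive this projection. Hence it kills the image of every mode of weight greater than $d/2$ of a vector in $U_d$. In particular it kills $C^\theta(M)$. But the target is nonzero in every weight $(n+1)/2$ with $n\ge0$, so the image of $M$ is infinite-dimensional.\qed

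\section{Holomorphic vertex operator algebras}

The obstruction in Theorem \ref{counter} comes from $H/C_2(H)$. In this section we show that it cannot arise from a strongly finitely generated holomorphic algebra. Here {\em holomorphic} means rational with only one irreducible module, and no $C_2$-cofiniteness is assumed.

Let $V$ be strongly generated by homogeneous vectors $a^1,\dots,a^r$ of positive weights $d_i\le D$, and let $c$ be its rank. {\bf We assume that Zhu's algebra $A(V)=V/O(V)$ is one-dimensional}, as it is when $V$ is holomorphic. We first prove that the trace functions are modular. Zhu's differential equations are not available, so we use estimates instead. The letter $K$ denotes constants depending only on $V$ and the generators.

A {\em monomial} is an expression $\mu=a^{i_1}_{-k_1}\cdots a^{i_s}_{-k_s}\1$ with all $k_j\ge1$, and $\deg\mu=\sum d_{i_j}$. For $\rho\ge1$ define a norm on $V$ by
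\[
\|v\|_\rho=\inf\Big\{\sum|c_\mu|\rho^{\deg\mu}\ \Big|\ v=\sum c_\mu\mu\Big\},\qquad\|v\|=\|v\|_1.
\]

\begin{lem}\label{norm}
There is $K$ with the following property. For $n\ge2$ and $\rho=n^K$, every mode $a^i_m:V_k\to V_l$ with $k,l\le n$ has norm at most $\rho^{d_i}$ with respect to $\|\cdot\|_\rho$.
\end{lem}

\pf Fix $N\ge2$, and let $\rho$ be at least a sufficiently large fixed power of $N$. We prove the following by induction on $e=d_i+\deg\mu$. If $\mu$ and $a^i_m\mu$ have weights at most $N-2De$, then $a^i_m\mu=\sum c_\nu\nu$ with $\deg\nu\le e$ and $\sum|c_\nu|\rho^{\deg\nu}\le\rho^e$.

This is trivial for $m<0$. For $m\ge0$, move $a^i_m$ to the right. This produces at most $N$ commutators
\[
[a^i_m,a^j_{-k}]=\sum_l\binom ml(a^i_la^j)_{m-k-l}.
\]
The vectors $a^i_la^j$ are fixed combinations of monomials of degree at most $d_i+d_j-1$. So each commutator acts as a sum of at most $N^{K_0}$ normally ordered products of modes of generators. These have total degree at most $d_i+d_j-1$ and coefficients at most $N^{K_0}$, for a constant $K_0$. Inside such a product the weights exceed $N-2De$ by at most $2D$, so the induction hypothesis applies to each factor. The total is at most $N^{2K_0+1}\rho^{e-1}\le\rho^e$.

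The lemma follows on taking $N=n+2D(n+D)$.\qed

Expand the modes of a monomial into normally ordered products, and bound a trace by the dimension times an operator norm. For $N\ge2$ and $x,y,x_ky\in V_{\le N}$ we obtain
\begin{equation}\label{est}
\|x_ky\|\le N^{KN}\|x\|\,\|y\|,\qquad|{\rm tr}_{V_n}o(x)|\le\dim V_n\,(n+N)^{KN}\|x\|.
\end{equation}
Also $\dim V_n\le e^{K\sqrt n}$, because the ordered monomials span $V$.

Let $Y[a,z]=Y(e^{zL(0)}a,e^z-1)=\sum a[n]z^{-n-1}$. By [Z] and [H2] there is an operator ${\cal R}=\exp(\sum_{j\ge1}c_jL(j))$, with $c_2=-\frac1{12}$, such that ${\cal R}Y(a,z){\cal R}^{-1}=Y[{\cal R}a,z]$. Applying this identity to monomials and using (\ref{est}), we see that ${\cal R}$ has norm at most $\exp(N^K)$ on $V_{\le N}$. Put
\[
Z(a,\tau)={\rm tr}_V\,o({\cal R}a)q^{L(0)-c/24},\qquad q=e^{2\pi i\tau}.
\]
By (\ref{est}) this is holomorphic on the upper half-plane.

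For a Laurent series $g$ write $x_gy=\Res_z\,g(z)Y(x,z)y$. Let $\wp(z,\tau)$ be the Weierstrass function with periods $2\pi i$ and $2\pi i\tau$. Zhu's recursion formulas [Z] hold for every vertex operator algebra as identities of $q$-series. They give
\begin{equation}\label{block}
Z(x_gy,\tau)=0\quad\mbox{for }g=1\mbox{ and for }g=\partial_z^l\wp(z,\tau),\ l\ge0.
\end{equation}
Moreover $2\pi iZ(\omega,\tau)=\partial_\tau Z(\1,\tau)$.

\begin{prop}\label{mod}
There is a character $\chi$ of $SL_2(\Z)$ such that, for all $n$ and $a\in V_n$, the function $Z(a,\tau)$ transforms as a modular form of weight $n$ with character $\chi$.
\end{prop}

\pf Put $Z^S(a,\tau)=\tau^{-n}Z(a,-1/\tau)$ for $a\in V_n$. This also satisfies (\ref{block}), and hence so does
\[
B(a,\tau)=Z^S(a,\tau)Z(\1,\tau)-Z(a,\tau)Z^S(\1,\tau).
\]
We shall show that $B=0$. Let $B_N$ be the norm of the functional $B(\cdot,\tau)$ on $V_{\le N}$, so that $B_0=0$. Fix $\beta<\pi/2$, and let $\tau$ satisfy $|\arg(\tau/i)|\le\beta$ and $t={\rm Im}\,\tau\ge1$. Then ${\rm Im}(-1/\tau)$ is comparable to $1/t$, and summing (\ref{est}) gives
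\begin{equation}\label{apriori}
B_N\le\exp(N^K+CN\log t+Ct),
\end{equation}
where $C$ depends on $\beta$.

We claim that there is a constant $m$ such that, for $N\ge2$,
\begin{equation}\label{contr}
B_N\le\exp(N^K)\,|q|\,B_{N+m}.
\end{equation}
Let $\psi=e^z/(e^z-1)$, so that $\psi'=\psi-\psi^2$ and $\wp(z,i\infty)=\frac1{12}-\psi'$. Let ${\cal P}$ be the span of the derivatives $\psi^{(l)}$ with $l\ge1$. It consists of the polynomials in $\psi$ which vanish at $0$ and $1$. Suppose that $g\in{\cal P}$ has a pole of order $p$ with polar coefficients at most $\exp(N^K)$, and that $\wt x+\wt y+p-1\le N+m$. Comparing the Laurent coefficients of $\wp(z,\tau)$ and $\wp(z,i\infty)$, we get from (\ref{est}) and (\ref{block})
\begin{equation}\label{small}
|B(x_gy,\tau)|\le\exp(N^K)\,|q|\,B_{N+m}\|x\|\,\|y\|.
\end{equation}

Consider a monomial $v=a^i_{-k}u$ of weight at most $N$. If $k\ge2$, then $v$ equals $a^i_gu$ up to terms of lower weight, where $g=(-1)^{k-1}\psi^{(k-1)}/(k-1)!\in{\cal P}$. If $k=1$, then $v$ equals $a^i_\psi u$ up to terms of lower weight. The space ${\cal R}^{-1}O(V)$ is spanned by the vectors $x_{\psi'}y$. Since $A(V)=\C$, each $a^i$ is a multiple of $\1$ plus a fixed finite sum of such vectors. We have $\1_\psi u=u$, and the Jacobi identity gives
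\[
(x_{\psi'}y)_\psi u=\sum_{j\ge0}\frac{(-1)^j}{j!}\,x_{\psi^{(j+1)}}(y_{z^j\psi}u)-\sum_{j\ge0}\frac1{j!}\,y_{g_j}(x_ju).
\]
Here $g_j(z)=\psi(z)\psi^{(j+1)}(-z)$ lies in ${\cal P}$. The terms have weight at most $\wt x+\wt y+\wt u+1$, and they vanish when $j$ exceeds this number. So (\ref{small}) applies to them for a fixed $m$.

In both cases the terms of lower weight have norm at most $\exp(N^K)$, by (\ref{est}). Hence
\[
B_N\le\exp(N^K)(B_{N-1}+|q|B_{N+m}).
\]
The same bound holds for $B_1$ with a constant factor. Descending to $B_0=0$ proves (\ref{contr}).

Fix $K\ge2$ valid in both (\ref{apriori}) and (\ref{contr}). It does not depend on $\beta$. For fixed $N$ and large $t$, let $j$ be the largest integer with $(N+jm)^K\le t$. Apply (\ref{contr}) $j$ times and then (\ref{apriori}). This yields
\[
B_N\le\exp(-\delta t^{1+1/K})
\]
for some $\delta>0$. Take $\beta=\pi/(2+1/K)$ and use the variable $((\tau-i)/i)^{1+1/(2K)}$. Then $B(a,\tau)$ becomes a bounded holomorphic function on a half-plane which decays faster than any exponential. By the Phragm\'en--Lindel\"of principle it vanishes.

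The equation $B(\omega,\tau)=0$ says that $Z^S(\1,\tau)/Z(\1,\tau)$ is constant. So $Z^S$ is a constant multiple of $Z$. Finally, $Z(a,\tau+1)=e^{-2\pi ic/24}Z(a,\tau)$.\qed

A character of $SL_2(\Z)$ has finite order. So $c$ is rational, and the valence formula shows that a nonzero form of weight $n$ with character $\chi$, holomorphic on the upper half-plane, has order at most $n/12$ in $q$.

\begin{lem}\label{forms}
Let $\varphi_k\in q^{-c/24}\C[[q]]$, $k\ge0$, be such forms of weight $2k$, and let $\gamma\ne0$. Suppose that for every $k$ the series
\begin{equation}\label{diff}
q^{c/24}\sum_{i=0}^k\binom ki(-\gamma)^{k-i}\varphi_i
\end{equation}
has order at least $k/4$. Then $\varphi_0=0$.
\end{lem}

\pf Rescaling, we may take $\gamma=1$. Suppose that $\varphi_0\ne0$. Define a $\C((q))$-linear functional $L$ on $\C((q))[X]$ by $L(X^k)=\varphi_k$. Give $q$ the valuation $1$ and $X-1$ the valuation $\frac14$. By hypothesis, $L$ lowers valuations by at most $c/24$.

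Let $E_4,E_6$ be the Eisenstein series with constant term $1$, give $X$ the weight $2$, and put
\[
P=X^4-6E_4X^2+8E_6X-3E_4^2\equiv(X-1)^3(X+3)\pmod q.
\]
Then $P$ has weight $8$ and valuation $\frac34$. For $0\le i\le3$, the form $L(X^iP^k)$ has weight $8k+2i$ and order at least $3k/4-c/24$. By the valence formula it vanishes for all $k\ge k_0$. Hence $L$ kills the ideal generated by $P^{k_0}$.

Let $Q$ be the monic generator of the largest ideal contained in $\ker L$. Its degree $e$ is positive, since $L(1)\neq 0$. The ratios $\varphi_k/\varphi_0$ lie in the field $\C(E_4,E_6)$, so the coefficients of $Q$ lie in this field too. As $Q$ divides $P^{k_0}$, it is a homogeneous element of $\C[E_4,E_6,X]$.

By Hensel's lemma, $P=P_1P_2$ in $\C[[q]][X]$, with monic $P_1\equiv(X-1)^3$ and $P_2\equiv X+3$. The factor $P_2$ is invertible in the completion for our valuation, and $L$ is continuous. Therefore $L$ kills the ideal generated by $P_1^{k_0}$, and so $Q\equiv(X-1)^e\pmod q$. The coefficient of $X^{e-1}$ in $Q$ thus has constant term $-e$. But it is an element of weight $2$ in $\C[E_4,E_6]$, hence zero.\qed

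\begin{thm}\label{hol}
Let $V$ be a strongly finitely generated, simple, self-dual vertex operator algebra of CFT type with $\dim A(V)=1$. Then $V$ is $C_2$-cofinite. In particular, every strongly finitely generated holomorphic vertex operator algebra of CFT type is $C_2$-cofinite and regular.
\end{thm}

\pf Suppose that $V$ is not $C_2$-cofinite. The algebra $V/C_2(V)$ is finitely generated. So it has a character $\lambda$ with $\lambda(f)=1$ for some $f\in V_d$, $d\ge1$. Define $v_n\in V_n$ by $(v_n,\cdot)=\lambda|_{V_n}$, and put
\[
v(\kappa)=\sum_nv_n\kappa^n,\qquad\lambda_\kappa=(v(\kappa),\cdot).
\]
Then $v_0=\1$. The functional $\lambda$ kills the images of $L(-1)$ and of $L(-j)$ for $j\ge3$, and $\lambda\circ L(-2)=\lambda(\omega)\lambda$. Hence
\begin{equation}\label{Rv}
{\cal R}v(\kappa)=e^{-\lambda(\omega)\kappa^2/12}v(\kappa).
\end{equation}

Say that $v\in V_n$ has {\em size} at most $s$ if $v\in F^{n-s}$. Then $\lambda_\kappa(v)$ has degree at most $s$ in $\kappa$. By (\ref{filt}), a mode $x_n$ raises size by at most $\wt x$, and by at most $\wt x-1$ if $n\ge0$.

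Define $t_m\in\prod_nV_n$ by $(t_m,a)={\rm tr}_{V_m}o(a)$. By skew-symmetry and invariance, $t_m$ is a finite sum of terms $Y(x,-1)y$ with $x,y\in V_{\le m}$. So all its components have size at most $2m$, and
\begin{equation}\label{Zt}
Z(a,\tau)=q^{-c/24}\sum_mq^m(t_m,{\cal R}a).
\end{equation}
We shall construct forms $\varphi_k$ as in Lemma \ref{forms} with $\varphi_0=Z(\1,\tau)\ne0$, which is a contradiction.

Case 1: $\lambda(\omega)\ne0$. Put $\gamma=-\lambda(\omega)/12$ and $\varphi_k=k!\,Z(v_{2k},\tau)$. By (\ref{Rv}) and (\ref{Zt}), the series (\ref{diff}) is $k!$ times the coefficient of $\kappa^{2k}$ in $\sum_mq^m\lambda_\kappa(t_m)$. Its order is therefore at least $k$.

Case 2: $\lambda(\omega)=0$. Put $X=f_{2d-3}$. Then $X^kv_{dk}\in V_{2k}$, and we set $\varphi_k=Z(X^kv_{dk},\tau)$. We have ${\cal R}X{\cal R}^{-1}=({\cal R}f)[2d-3]$. This is a sum of modes $f_n$ with $n\ge2d-3$ and of modes of vectors of weight less than $d$. The coefficient of $f_{2d-1}$ is
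\[
\Res_z\,z^{2d-3}\big(2\sinh(z/2)\big)^{-2d}=-d/12.
\]
Put $\gamma=(-1)^{d+1}d/12$, and call the operators $f_n-\delta_{n,-1}\kappa^d$ {\em centered}. By (\ref{adj}), the operator
\[
J=({\cal R}X{\cal R}^{-1})^*-\gamma\kappa^d
\]
is a sum of multiples of centered operators and of modes of vectors of weight less than $d$. By (\ref{Rv}) and (\ref{Zt}), the series (\ref{diff}) is the coefficient of $\kappa^{dk}$ in $\sum_mq^m\lambda_\kappa(J^kt_m)$. For each $m$ only finitely many terms contribute, since the modes in $J$ have weights bounded below.

Let $W$ be a product of modes and centered operators, with $j$ centered factors. Let $e$ be the sum of the weights of the vectors to which the factors belong. We claim that, for $v$ of size at most $s$,
\begin{equation}\label{wick}
\deg_\kappa\lambda_\kappa(Wv)\le s+e-j/2.
\end{equation}
If all centered factors have $n\ge0$, then $Wv$ has size at most $s+e-j$. Otherwise, move a centered factor with $n<0$ to the far left, where it is annihilated by $\lambda_\kappa$. Each commutator produced on the way shortens the product, lowers $e$ by at least one, and lowers $j$ by at most two. Induction on the length proves (\ref{wick}).

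A term of $J^k$ with $j$ centered factors has $e\le dk-(k-j)$. So $\lambda_\kappa(J^kt_m)$ has degree at most $2m+dk-k/2$. Its coefficient of $\kappa^{dk}$ vanishes for $m<k/4$, as required.

Thus $V$ is $C_2$-cofinite. A holomorphic algebra of CFT type is simple and self-dual and has $A(V)=\C$, and its regularity now follows from [ABD].\qed

\begin{rem}
{\rm Carry out the construction of Section 3 with a strongly finitely generated holomorphic $H$ of CFT type. By Theorem \ref{hol} and [R], the resulting $V$ is $C_2$-cofinite. Its irreducible modules are then $C_1$-cofinite [ABD], and no counterexample arises. For a general rational $V$ the question of [Li1] remains open. For simple currents of order two with weights in $\frac12\Z$, Theorem \ref{main} reduces it to $\theta$-cofiniteness for one $\theta>\frac12$.}
\end{rem}

\begin{thebibliography}{FKRW}
\bibitem[ABD]{ABD} T. Abe, G. Buhl and C. Dong, Rationality, regularity, and $C_2$-cofiniteness, Trans. Amer. Math. Soc. 356 (2004).
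\bibitem[BDM]{BDM} K. Barron, C. Dong and G. Mason, Twisted sectors for tensor product vertex operator algebras associated to permutation groups, Comm. Math. Phys. 227 (2002).
\bibitem[C]{C} S. Carnahan, Building vertex algebras from parts, arXiv:1408.5215.
\bibitem[CKL]{CKL} T. Creutzig, S. Kanade and A. Linshaw, Simple current extensions beyond semi-simplicity, arXiv:1511.08754.
\bibitem[CMSY]{CMSY} T. Creutzig, R. McRae, K. Shimizu and H. Yadav, Commutative algebras in Grothendieck--Verdier categories, rigidity, and vertex operator algebras, arXiv:2409.14618.
\bibitem[DLM1]{DLM1} C. Dong, H. Li and G. Mason, Simple currents and extensions of vertex operator algebras, Comm. Math. Phys. 180 (1996).
\bibitem[DLM2]{DLM2} C. Dong, H. Li and G. Mason, Regularity of rational vertex operator algebras, Adv. Math. 132 (1997).
\bibitem[DM1]{DM1} C. Dong and G. Mason, On quantum Galois theory, Duke Math. J. 86 (1997).
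\bibitem[DM2]{DM2} C. Dong and G. Mason, Integrability of $C_2$-cofinite vertex operator algebras, Int. Math. Res. Not. (2006).
\bibitem[FHL]{FHL} I. Frenkel, Y.-Z. Huang and J. Lepowsky, On axiomatic approaches to vertex operator algebras and modules, Mem. Amer. Math. Soc. 104 (1993).
\bibitem[FKRW]{FKRW} E. Frenkel, V. Kac, A. Radul and W. Wang, $W_{1+\infty}$ and $W(gl_N)$ with central charge $N$, Comm. Math. Phys. 170 (1995).
\bibitem[G]{G} D. Gaiotto, Asymptotically free $N=2$ theories and irregular conformal blocks, arXiv:0908.0307.
\bibitem[H1]{H1} Y.-Z. Huang, Differential equations and intertwining operators, Commun. Contemp. Math. 7 (2005).
\bibitem[H2]{H2} Y.-Z. Huang, Differential equations, duality and modular invariance, Commun. Contemp. Math. 7 (2005).
\bibitem[H3]{H3} Y.-Z. Huang, $C_1$-cofiniteness and vertex tensor categories, arXiv:2509.20737.
\bibitem[HL]{HL} Y.-Z. Huang and J. Lepowsky, A theory of tensor products for module categories for a vertex operator algebra, III, J. Pure Appl. Algebra 100 (1995).
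\bibitem[K]{K} V. Kac, Vertex algebras for beginners, 2nd ed., Amer. Math. Soc., 1998.
\bibitem[Li1]{Li1} H. Li, The theory of physical superselection sectors in terms of vertex operator algebra language, arXiv:q-alg/9504026.
\bibitem[Li2]{Li2} H. Li, Symmetric invariant bilinear forms on vertex operator algebras, J. Pure Appl. Algebra 96 (1994).
\bibitem[Li3]{Li3} H. Li, Abelianizing vertex algebras, Comm. Math. Phys. 259 (2005).
\bibitem[LX]{LX} R. Longo and F. Xu, Topological sectors and a dichotomy in conformal field theory, Comm. Math. Phys. 251 (2004).
\bibitem[P]{P} O. Per\v{s}e, Vertex operator algebras associated to certain admissible modules for affine Lie algebras of type $A$, Glas. Mat. 43 (2008).
\bibitem[R]{R} A. Riesen, Associated varieties of finite-group orbifolds, arXiv:2611.03611.
\bibitem[SY]{SY} J. Sun and R. Yang, Classification and $C_2$-cofiniteness of rational vertex operator algebras generated in low conformal weights, arXiv:2611.06983.
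\bibitem[Y]{Y} H. Yamauchi, Module categories of simple current extensions of vertex operator algebras, J. Pure Appl. Algebra 189 (2004).
\bibitem[Z]{Z} Y. Zhu, Modular invariance of characters of vertex operator algebras, J. Amer. Math. Soc. 9 (1996).
\end{thebibliography}

\end{document}
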